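\documentclass{article}

\usepackage{latexsym}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hyp}{\mathbf{H}^2}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}

\begin{document}

\title{An elementary proof that solvable subgroups of\\ mapping class groups are separable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Leininger and McReynolds that solvable subgroups of mapping class groups are separable. It uses only classical surface theory and finite $p$--groups.
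\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Call a subgroup $H$ of a group $G$ \emph{separable} when each element outside $H$ also lies outside some finite index subgroup containing $H$. Let $S$ be a closed connected orientable surface of any genus, with a finite and possibly empty set of marked points, and let $\Mod(S)$ be its mapping class group. We give a new proof of the following result.

\begin{theorem}[Leininger--McReynolds; \cite{LM}]\label{main}
Every virtually solvable subgroup of $\Mod(S)$ is separable.
\end{theorem}

The proof in \cite{LM}, which adapts an idea of Raptis and Varsos, first reduces to abelian subgroups by the work of Birman, Lubotzky, and McCarthy \cite{BLM}. It then calls on three substantial theorems: that of Bass and Lubotzky on the Johnson filtration \cite{BL94}, Segal's arithmeticity theorem for outer automorphism groups of nilpotent groups \cite{Segal}, and the separability of polycyclic subgroups of arithmetic lattices \cite{McR}. The last of these descends from Chevalley's theorem on units in number fields \cite{Chevalley}. Klukowski \cite{Klukowski} later showed, in his work on the congruence subgroup property for nilpotent groups, that congruence subgroups suffice for the separation.

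We keep the reduction to abelian subgroups and dispense with all three theorems. We assume no result on separability, not even the residual finiteness of $\Mod(S)$, and for hyperbolic surfaces we obtain Klukowski's refinement at no extra cost. Since the argument uses curves, it does not cover the analogue for $\Out(F_n)$ given in \cite{LM}.

The idea is as follows. The closure of an abelian subgroup $A$ is an abelian subgroup $B$, and so is finitely generated. To get $A=B$, it is then enough that finite quotients of $\Mod(S)$ detect divisibility in $B$. We detect it one coordinate at a time, using a curve that $B$ moves in only one direction. For a suitable hyperbolic metric, the traces along the orbit of this curve are unbounded integers. Their periods modulo $p^k$ must therefore grow with $k$, and they can grow only by powers of $p$.

\subsection{Acknowledgements of earlier work}

The action on conjugacy classes in finite characteristic quotients is Grossman's tool \cite{Grossman}. Its combination with $p$--groups appears in Paris \cite{Paris}, and Bass and Lubotzky \cite{BL83} obtained related residual properties from character varieties. These are the closest precedents for Lemma \ref{period}. For Dehn twists, the cyclic case of Proposition \ref{full} can be found in Boggi \cite{Boggi}. The use of right-angled polygons goes back to Scott \cite{Scott}, and the observation that closures of abelian subgroups are abelian is a form of an argument of Long \cite{Long}. Lemma \ref{rankone} is a routine consequence of the reduction theory in \cite{BLM}.

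\section{Definitions and background}

Write $\dot S$ for the complement of the marked points and $\Ga=\pi_1(\dot S)$. Mapping classes preserve orientation and may permute the marked points. A sphere with at most two marked points has finite mapping class group, and the unmarked torus has the same mapping class group as the once-marked torus. So we assume from now on that $\chi(\dot S)<0$.

For a finitely generated abelian group $B$, \emph{rank} means torsion free rank, and $B^m$ is the subgroup of $m$th powers.

\subsection{Congruence subgroups and solvable subgroups}

In this note, a \emph{congruence subgroup} is a normal subgroup of $\Mod(S)$ containing the kernel of $\Mod(S)\to\Out(\Ga/\Lambda)$ for some characteristic subgroup $\Lambda$ of finite index in $\Ga$. Congruence subgroups have finite index, and the intersection of two of them is another.

\begin{theorem}[Serre; see {\cite[Chapter 1]{Ivanov}}]\label{Serre}
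The congruence subgroup $\Mod'(S)$ of classes acting trivially on $H_1(\dot S;\Z/3)$ is torsion free.
\end{theorem}

\begin{theorem}[Birman--Lubotzky--McCarthy; \cite{BLM}]\label{BLMthm}
In $\Mod(S)$, solvable subgroups are virtually abelian, and abelian subgroups are finitely generated.
\end{theorem}

\subsection{Curves}

A \emph{curve} is an isotopy class of oriented, essential, non-peripheral simple closed curves in $\dot S$. A \emph{multi-curve} is a possibly empty set of disjoint, pairwise non-parallel curves. For a multi-curve $C$, let $G_C$ be the group of mapping classes that fix each curve of $C$ and each marked point. We need three standard facts.

\begin{itemize}
\item[(a)] The centralizer of an infinite order mapping class $f$ is virtually cyclic or has a finite orbit of curves. The first holds if $f$ is pseudo-Anosov \cite[Chapter 8]{Ivanov}. Otherwise the canonical reduction system of $f$ is non-empty and gives the second \cite{BLM}.

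\item[(b)] For each component $Y$ of $\dot S\setminus C$, viewed as a punctured surface, there is a restriction homomorphism $G_C\to\Mod(Y)$. The curves of $Y$ inject equivariantly into those of $S$, and none is parallel to a curve of $C$ \cite[\S3.6]{FM}.

\item[(c)] If $C$ is a pants decomposition, then $G_C$ is free abelian on the Dehn twists $T_a$, $a\in C$. No non-zero power of $T_a$ fixes a curve that crosses $a$ essentially \cite[Chapter 3]{FM}.
\end{itemize}

\begin{lemma}\label{rankone}
If $B<\Mod(S)$ is free abelian of finite positive rank, then there is a curve $c$ such that $B/B_c$ has rank one, where $B_c=B\cap\Stab(c)$.
\end{lemma}

\noindent{\em Proof.}
Let $C$ be maximal among multi-curves all of whose curves have finite $B$--orbit. Passing to a finite index subgroup of $B$ does not change the rank of any $B/B_c$, so we may assume $B<G_C$.

Suppose some component $Y$ of $\dot S\setminus C$ is not a pair of pants, and let $c$ be a curve of $Y$. By maximality of $C$, the image $B_Y$ of $B$ in $\Mod(Y)$ has no finite orbit of curves. In particular, $B_Y$ is an infinite finitely generated abelian group, so it contains and centralizes an element of infinite order. By (a), it has rank one. So does its infinite quotient $B/B_c$.

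Otherwise $C$ is a pants decomposition. By (c), for some $a\in C$ the exponent of $T_a$ defines a non-zero homomorphism $B\to\Z$. Take a curve $c$ that crosses $a$ essentially and misses the rest of $C$. Then $B_c$ is the kernel of this homomorphism. \hfill{$\Box$}

\section{Curves in finite quotients}

\subsection{Integer traces}

Let $\Sigma$ be the compact surface obtained from $S$ by deleting a small open disk about each marked point, so that $\pi_1(\Sigma)=\Ga$.

\begin{lemma}\label{trace}
There are a hyperbolic metric on $\Sigma$ with geodesic boundary and a homomorphism $\rho:\Ga\to\GL(3;\Z)$ such that
\[ \tr\rho(\ga)=1+2\cosh\ell(\ga) \]
for all $\ga\ne1$, where $\ell(\ga)$ is the length of the closed geodesic representing $\ga$.
\end{lemma}

\noindent{\em Proof.}
Use the hyperboloid model of $\Hyp$ in $\mathbf{C}\times\mathbf{R}$, with the form
\[ \langle(z,t),(z',t')\rangle=2\,\mathrm{Re}(z\overline{z'})-tt' \]
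and the sheet $t>0$. Put $\omega=e^{\pi i/3}$ and $v_j=(\omega^j,1)$ for $j\in\Z/6$. These vectors generate the lattice $L=\Z[\omega]\times\Z$, on which the form is integral. They satisfy $\langle v_j,v_j\rangle=1$ and $\langle v_j,v_{j+1}\rangle=0$, and the inequalities $\langle x,v_j\rangle\le0$ cut out a regular right-angled hexagon $X\subset\Hyp$. (In the coordinate $u=z/t$, the plane $\Hyp$ is the disk $|u|^2<1/2$, and the vertices of $X$ lie on $|u|^2=1/3$.) The reflections $x\mapsto x-2\langle x,v_j\rangle v_j$ in the sides of $X$ preserve $L$. So do the symmetries of $X$, which permute the $v_j$. Let $W<\GL(L)\cong\GL(3;\Z)$ be the group generated by these reflections and symmetries.

Double $X$ along three alternate sides to get a pair of pants, and build $\Sigma$ by gluing such pants vertex to vertex. The universal cover of $\Sigma$ is a convex subset of $\Hyp$ tiled by hexagons, one of which we take to be $X$. Tiles that share a side are mirror images in it, so every tile is a $W$--translate of $X$. Since $W$ contains the symmetries of $X$, it contains every deck transformation. This defines $\rho$. Finally, a translation of length $\ell$ has eigenvalues $e^{\ell},1,e^{-\ell}$. \hfill{$\Box$}

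\subsection{Periods}

\begin{lemma}[Burnside]\label{Burnside}
An automorphism $\psi$ of a finite $p$--group $P$ that acts trivially on $H_1(P;\Z/p)$ has $p$--power order.
\end{lemma}

\noindent{\em Proof.}
We recall the classical argument. We have $H_1(P;\Z/p)=P/\Phi$, where $\Phi$ is the Frattini subgroup. If $x_1,\dots,x_s$ generate $P$, so does every tuple in $x_1\Phi\times\dots\times x_s\Phi$. Hence $\langle\psi\rangle$ acts freely on this set, which has $|\Phi|^s$ elements. \hfill{$\Box$}

\medskip

The next lemma produces the finite quotients we need.

\begin{lemma}\label{period}
Suppose the curve $c$ has infinite orbit under $f\in\Mod(S)$. For every $m\ge1$ there is a congruence subgroup $N$ such that
\[ f^n\in N\cdot\Stab(c)\quad\Longrightarrow\quad m\mid n. \]
\end{lemma}

\noindent{\em Proof.}
By intersecting congruence subgroups, we may assume that $m$ is a power of a prime $p$. For $k\ge1$, let $\rho_k$ be the reduction modulo $p^k$ of the homomorphism $\rho$ of Lemma \ref{trace}, and put
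\[ \Ga_k=\bigcap_{\alpha\in\Aut(\Ga)}\ker(\rho_k\circ\alpha). \]
As $\Ga$ is finitely generated, only finitely many distinct homomorphisms $\rho_k\circ\alpha$ occur. So $\Ga_k$ is characteristic of finite index. These homomorphisms embed $\Ga_1/\Ga_k$ in a product of copies of the kernel of $\GL(3;\Z/p^k)\to\GL(3;\Z/p)$, so $\Ga_1/\Ga_k$ is a finite $p$--group.

Let $\phi\in\Aut(\Ga)$ represent $f$, and let $\ga\in\Ga_1$ be a positive power of an element representing $c$. Denote by $n_k$ the least period under $\phi$ of the conjugacy class of $\ga$ in $\Ga/\Ga_k$.

First, $n_k\to\infty$. Indeed, $\Sigma$ has only finitely many closed geodesics below any given length, and the orbit of $c$ is infinite. By Lemma \ref{trace}, the integers $\tr\rho(\phi^n(\ga))$, $n\in\Z$, take infinitely many values. The number of their residues modulo $p^k$ therefore tends to infinity with $k$, and this number is at most $n_k$.

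Second, the part of $n_k$ prime to $p$ is bounded. Choose $q\ge1$ so that $\phi^q$ acts trivially on the finite group $H_1(\Ga_1;\Z/p)$. For every $k$, it then acts trivially on the quotient $H_1(\Ga_1/\Ga_k;\Z/p)$, and so has $p$--power order on $\Ga_1/\Ga_k$ by Lemma \ref{Burnside}. Since $\ga\in\Ga_1$, the period $n_k$ divides $q$ times a power of $p$.

It follows that $m\mid n_k$ for some $k$. Let $N$ be the kernel of $\Mod(S)\to\Out(\Ga/\Ga_k)$. Both $N$ and $\Stab(c)$ fix the conjugacy class of $\ga$ in $\Ga/\Ga_k$, so $f^n\in N\cdot\Stab(c)$ forces $n_k\mid n$. \hfill{$\Box$}

\section{Separability of solvable subgroups}

Theorem \ref{main} will follow quickly once we know that congruence subgroups detect divisibility in abelian subgroups.

\begin{proposition}\label{full}
Let $B<\Mod(S)$ be free abelian of finite rank. For every $m\ge1$ there is a congruence subgroup $N$ with $B\cap N\subset B^m$.
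\end{proposition}

\noindent{\em Proof.}
We induct on the rank, the case of rank zero being trivial. Take $c$ from Lemma \ref{rankone}, and take $f\in B$ of infinite order in $B/B_c$. Then $c$ has infinite orbit under $f$, the subgroup $\langle f\rangle B_c$ has finite index $r$ in $B$, and $B_c$ has smaller rank than $B$.

By induction, there is a congruence subgroup $N_1$ with $B_c\cap N_1\subset B^{rm}$. Let $d$ be its index in $\Mod(S)$. By Lemma \ref{period}, there is a congruence subgroup $N_2$ such that $f^n\in N_2\cdot\Stab(c)$ only when $drm\mid n$. Put $N=N_1\cap N_2$.

Given $b\in B\cap N$, write $b^r=f^nh$ with $h\in B_c$. Then $f^n=b^rh^{-1}$ lies in $N_2\cdot\Stab(c)$, so $drm\mid n$. Hence $f^n$ lies in both $B^{rm}$ and $N_1$, and
\[ h=f^{-n}b^r\in B_c\cap N_1\subset B^{rm}. \]
Thus $b^r\in B^{rm}$. As $B$ is torsion free, $b\in B^m$. \hfill{$\Box$}

\medskip

\noindent{\em Proof of Theorem \ref{main}.}
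Throughout, $N$ ranges over the congruence subgroups. We first note that $\bigcap_NN=\{1\}$. Indeed, a non-trivial $f\in\Mod'(S)$ has infinite order by Theorem \ref{Serre}, and Proposition \ref{full}, applied to $\langle f\rangle$ with $m=2$, gives an $N$ that omits $f$.

Let $H<\Mod(S)$ be virtually solvable. By Theorem \ref{BLMthm}, it has an abelian subgroup $A$ of finite index, which we may take inside $\Mod'(S)$. Consider the closure
\[ B=\bigcap_N AN\subset\Mod'(S). \]
Each $AN/N$ is abelian, so $[B,B]\subset\bigcap_NN=\{1\}$. By Theorems \ref{Serre} and \ref{BLMthm}, $B$ is free abelian of finite rank. Given $m\ge1$, choose $N$ as in Proposition \ref{full}. Since $A\subset B\subset AN$, we have
\[ B=A(B\cap N)\subset AB^m. \]
So the finitely generated abelian group $B/A$ is divisible, and hence trivial. That is, $A=\bigcap_NAN$.

Finally, write $H=h_1A\cup\dots\cup h_sA$ and let $g\notin H$. For each $i$ there is a congruence subgroup $N_i$ with $h_i^{-1}g\notin AN_i$. Then $H(N_1\cap\dots\cap N_s)$ is a finite index subgroup that contains $H$ and omits $g$. \hfill{$\Box$}

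\end{document}
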